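# Closed formulas for weight modules of a quantum symmetric pair subalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Stroppel and Wang on finite dimensional quotients of good Verma modules for the quantum symmetric pair $(\mathfrak{gl}_4,\mathfrak{gl}_2\times\mathfrak{gl}_2)$. We write down the action of the generators in closed form, check the defining relations by hand and read off the irreducible quotient. No PBW theorem or triangular decomposition is needed. As an application we recover their description of the irreducible polynomial representations without Hecke algebras.

## Introduction

The finite dimensional irreducible representations of $\mathfrak{sl}_2$ can be found by writing down a Verma module and looking for a vanishing coefficient. We show that the same method works for the quantum symmetric pair subalgebra $U'_q\subset U_q(\mathfrak{gl}_4)$ of type AIII which quantises $\mathfrak{gl}_2\times\mathfrak{gl}_2$.

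This algebra belongs to the family constructed by Letzter [Let99]. Watanabe [Wat21] classified its finite dimensional irreducible classical weight modules using a classical limit. Stroppel and Wang [SW26] defined Verma modules for it and singled out the *good* ones, whose weights need not specialise at $q=1$. The following is their main result. The notation is recalled in Sections 1 and 2.

**Theorem 1** (Stroppel–Wang). *Let $\mathbb M=\mathbb M(\kappa_\diamond,\kappa_1,[\mu;0],\zeta)$ be a good Verma module with highest weight vector $v$, and let $\kappa=\kappa_\diamond-\kappa_1$. Then $\mathbb M$ has a unique irreducible quotient $L$. It is finite dimensional if and only if*
$$\zeta=[\mu;\kappa-2i]-q^{-\kappa}[\mu;0]\quad\text{for an integer } i \text{ with } 0\le i\le\kappa. \tag{1}$$
*In that case the vectors $F_+^aF_-^bv$ with $0\le a\le i$ and $0\le b\le\kappa-i$ form a weight basis of $L$.*

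The proof in [SW26] passes through commutation relations for root vectors and Cartan elements, a PBW theorem with a computer verification, and the homomorphisms between Verma modules. Wang [Wan26] has since obtained PBW bases in all ranks by another method. Hoshino and Watanabe [HW26] classify the finite dimensional simple modules throughout type AIII. They use a weak triangular decomposition, derive necessary conditions in low rank, and construct modules by deformation from a quantum Levi subalgebra.

Our proof uses only the defining relations of $U'_q$. It rests on the explicit module of Proposition 2.3, in which the raising operator has two coefficients $P_a$ and $Q_b$. Each depends on one index only and is given in factorised form. Their zeros yield the necessity of (1), its sufficiency and the basis at once.

The second theorem of [SW26] concerns the natural representation $\mathbb V$. For a two-row bipartition $(\lambda,\nu)$, let $L(\lambda,\nu)$ be the module from Theorem 1 with $\mu=q^n$ and
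$$\kappa_\diamond=\lambda_1+\nu_1,\quad \kappa_1=\lambda_2+\nu_2,\quad n=\lambda_1-\nu_1,\quad \zeta=[\lambda_2-\nu_2]-q^{-\kappa}[n]. \tag{2}$$
Condition (1) holds with $i=\lambda_1-\lambda_2$, and
$$\lambda=\left(\tfrac{\kappa_\diamond+n}2,\ \tfrac{\kappa_\diamond+n}2-i\right),\qquad \nu=\left(\tfrac{\kappa_\diamond-n}2,\ \tfrac{\kappa_\diamond-n}2-\kappa+i\right). \tag{3}$$

**Theorem 2** (Stroppel–Wang). *The following hold over $\mathbb C(q)$.*

1. *The assignment $(\lambda,\nu)\mapsto L(\lambda,\nu)$ is a bijection from the two-row bipartitions of $d$ to the isomorphism classes of irreducible submodules of $\mathbb V^{\otimes d}$.*
2. *The vector $\Omega(\lambda,\nu)$ of Definition 3.4 is maximal of weight (2), with $W$-eigenvalue $q^{-2}[\lambda_2-\nu_2]-q^{\kappa-2}[n]$. It generates a direct summand isomorphic to $L(\lambda,\nu)$.*

In Section 3 we deduce this from Theorem 1 and the comultiplication, without Schur–Weyl duality or Jucys–Murphy elements.

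The operators $F_\pm$ and the vectors $\Omega(\lambda,\nu)$ are taken from [SW26]. Generators were already split into such eigenvalue-dependent components in [Wat21]. The shape of our formulas is modelled on the Gelfand–Tsetlin formulas for $U'_q(\mathfrak{so}_n)$ [GK91] and for the Yangian of $\mathfrak{gl}_2$ (see [Mol07]).

## 1. Preliminaries on the coideal subalgebra

The ground field $\Bbbk$ is $\mathbb C(q)$ or any extension of it. For invertible $t$ and $m\in\mathbb Z$ put
$$[t;m]=\frac{tq^m-t^{-1}q^{-m}}{q-q^{-1}},\qquad [m]=[1;m].$$

We write $E,F,B,D_\diamond,D_1$ for the generators called $B_1,B_{-1},B_0,\hat D_\diamond,\hat D_1$ in [SW26], and set $K=D_\diamond D_1^{-1}$. The algebra $U'_q$ has the following standard presentation; see [Let03] and [Kol14, §7]. The elements $D_\diamond^{\pm1},D_1^{\pm1},B$ commute, and for $G\in\{E,F\}$ we have
$$D_\diamond E=qED_\diamond,\quad D_1E=q^{-1}ED_1,\quad D_\diamond F=q^{-1}FD_\diamond,\quad D_1F=qFD_1, \tag{R1}$$
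$$EF-FE=[K;0], \tag{R2}$$
$$B^2G-[2]BGB+GB^2=G, \tag{R3}$$
$$G^2B-[2]GBG+BG^2=0. \tag{R4}$$
As in [SW26], let
$$X=BE-q^{-1}EB,\quad Y=BF-q^{-1}FB,\quad Z=EY-q^{-1}YE,\quad W=FX-q^{-1}XF.$$

**Definition 1.1.** A *weight vector* of weight $(\kappa_\diamond,\kappa_1,\beta,\zeta)\in\mathbb Z^2\times\Bbbk^2$ is a common eigenvector of $D_\diamond,D_1,B,Z$ with eigenvalues $q^{\kappa_\diamond},q^{\kappa_1},\beta,\zeta$. It is *maximal* if it is killed by $E$, and hence also by $X$. To a weight we attach
$$\kappa=\kappa_\diamond-\kappa_1,\qquad \gamma=\zeta+q^{-\kappa}\beta .$$

Suppose that $Ew=0$, $Bw=\beta w$ and $Kw=q^\kappa w$. Then $Zw=EBFw-q^{-1}[\kappa]\beta w$ by (R2), so
$$Zw=\zeta w\iff EBFw=(\gamma+[\kappa-1]\beta)\,w. \tag{4}$$

## 2. Verma modules and their irreducible quotients

### 2.1. Definition and uniqueness of the quotient

**Definition 2.1.** The *Verma module* $\mathbb M=\mathbb M(\kappa_\diamond,\kappa_1,\beta,\zeta)$ is generated by a vector $v$ subject to
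$$Ev=Xv=0,\quad D_\diamond v=q^{\kappa_\diamond}v,\quad D_1v=q^{\kappa_1}v,\quad Bv=\beta v,\quad Zv=\zeta v.$$
It is *good* if $\beta=[\mu;0]$ with $\mu\in\Bbbk^\times$ and $\mu^2\notin-q^{2\mathbb Z}$.

This is the induced module of [SW26], written by generators and relations.

**Lemma 2.2.** *We have $\mathbb M=\sum_{\ell\ge0}\mathbb M_\ell$, where $\mathbb M_\ell=\Bbbk[B]F^\ell v$. Moreover, $\mathbb M$ has at most one maximal submodule.*

*Proof.* Each $\mathbb M_\ell$ is $B$-stable, and $D_\diamond,D_1$ act on it by scalars. By (R3) we have $G\,\Bbbk[B]\subset\Bbbk[B]G+\Bbbk[B]GB$. To control $G\mathbb M_\ell$ it therefore suffices to apply $G$ to $F^\ell v$ and $BF^\ell v$.

Let $\ell\ge1$. By (R4), the vectors $u_k=F^kBF^{\ell-k}v$ satisfy $u_{k+1}=[2]u_k-u_{k-1}$ for $0<k<\ell$. Hence $u_\ell=[\ell]u_1-[\ell-1]u_0$, that is,
$$\beta F^\ell v=[\ell]\,FBF^{\ell-1}v-[\ell-1]\,BF^\ell v. \tag{5}$$
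Thus $FBF^{\ell-1}v\in\mathbb M_\ell$, and so $F\mathbb M_{\ell-1}\subset\mathbb M_\ell$.

We show $E\mathbb M_\ell\subset\mathbb M_{\ell-1}$ by induction, starting from $E\mathbb M_0=0$. For $\ell\ge1$, the induction hypothesis and (R2) give $EF\mathbb M_{\ell-1}\subset\mathbb M_{\ell-1}$. The space $F\mathbb M_{\ell-1}$ contains $F^\ell v$, and by (5) it contains $BF^\ell v$ if $\ell\ge2$. For $\ell=1$ we have $EBFv\in\mathbb M_0$ by (4). This completes the induction.

So $\sum\mathbb M_\ell$ is a submodule containing $v$, and equals $\mathbb M$. Since $K$ acts on $\mathbb M_\ell$ by $q^{\kappa-2\ell}$ and $\mathbb M_0=\Bbbk v$, every proper submodule lies in $\sum_{\ell>0}\mathbb M_\ell$. The last claim follows. ∎

### 2.2. Closed formulas

For the rest of this section $\mathbb M$ is good. Put
$$\beta_m=[\mu;m],\qquad c_m=\mu q^m+\mu^{-1}q^{-m}.$$
Goodness says exactly that all $c_m$ are nonzero. Expanding the definitions gives
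$$\beta_{m+1}+\beta_{m-1}=[2]\beta_m,\qquad \beta_{m\pm1}^2-[2]\beta_{m\pm1}\beta_m+\beta_m^2=1, \tag{6}$$
$$\beta_{m+r}-\beta_{m-r}=[r]c_m,\qquad \beta_{m+s}\beta_{m-r}-\beta_{m-s}\beta_{m+r}=[s-r]\beta_mc_m. \tag{7}$$
The first identity in (7) shows that
$$\beta_m\ne\beta_{m'}\quad\text{whenever } m\neq m' \text{ have the same parity.} \tag{8}$$
For $a,b\ge0$ define
$$P_a=(\beta_0-\beta_{-2a})(\beta_{\kappa+2-2a}-\gamma),\qquad Q_b=(\beta_0-\beta_{2b})(\beta_{2b-\kappa-2}-\gamma).$$

**Proposition 2.3** (Explicit model). *Let $N$ be the vector space with basis $v_{a,b}$, where $a,b\ge0$. Write $m=b-a$ and $\ell=a+b$. Then $N$ is a $U'_q$-module via*
$$D_\diamond v_{a,b}=q^{\kappa_\diamond-\ell}v_{a,b},\qquad D_1v_{a,b}=q^{\kappa_1+\ell}v_{a,b},\qquad Bv_{a,b}=\beta_mv_{a,b},$$
$$Fv_{a,b}=\frac{v_{a+1,b}+v_{a,b+1}}{c_m},\qquad Ev_{a,b}=\frac{P_av_{a-1,b}+Q_bv_{a,b-1}}{c_m}.$$

Terms with a negative index have coefficient $P_0=Q_0=0$ and are omitted.

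*Proof.* The relations involving $D_\diamond,D_1$ are clear. Both $E$ and $F$ change $m$ by $\pm1$, so (R3) is the second identity in (6).

For (R4), expand $G^2v_{a,b}$ into four terms indexed by the paths $m\to m'\to m''$ with steps $\pm1$. The left side of (R4) multiplies each term by $\beta_m-[2]\beta_{m'}+\beta_{m''}$. This factor vanishes for $m''=m\pm2$ by (6). For the path $m\to m\pm1\to m$ it equals $\beta_m-\beta_{m\pm2}=\mp c_{m\pm1}$. The corresponding term is $u/(c_mc_{m\pm1})$, where $u=v_{a+1,b+1}$ if $G=F$ and $u=P_aQ_bv_{a-1,b-1}$ if $G=E$. So these two contributions cancel.

For (R2) we have
$$c_mEFv_{a,b}=\frac{P_{a+1}v_{a,b}+Q_bv_{a+1,b-1}}{c_{m-1}}+\frac{Q_{b+1}v_{a,b}+P_av_{a-1,b+1}}{c_{m+1}},$$
$$c_mFEv_{a,b}=\frac{Q_bv_{a,b}+Q_bv_{a+1,b-1}}{c_{m-1}}+\frac{P_av_{a,b}+P_av_{a-1,b+1}}{c_{m+1}}.$$
Thus $EF-FE$ acts on $v_{a,b}$ by $(R_{a+1,b}-R_{a,b+1})/c_m$, where $R_{a,b}=(P_a-Q_b)/c_{b-a}$. With $r=\kappa+2-\ell$ we can write
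$$P_a=(\beta_0-\beta_{m-\ell})(\beta_{m+r}-\gamma),\qquad Q_b=(\beta_0-\beta_{m+\ell})(\beta_{m-r}-\gamma).$$
Subtracting and using (7) gives
$$R_{a,b}=[\kappa+2-\ell]\beta_0-[\ell]\gamma-[\kappa+2-2\ell]\beta_m .$$
The first two terms depend only on $\ell$. Hence
$$R_{a+1,b}-R_{a,b+1}=[\kappa-2\ell](\beta_{m+1}-\beta_{m-1})=[\kappa-2\ell]c_m,$$
which proves (R2). ∎

The magical operators of [SW26] are $F_\pm(t)=F\mp t^{\mp1}Y$. In a product, the parameter follows the $B$-eigenvalue $[t;0]$ of the vector acted on:
$$F_+^aF_-^bv=F_+(\mu q^{b-a+1})\cdots F_+(\mu q^{b})\,F_-(\mu q^{b-1})\cdots F_-(\mu)\,v.$$

**Lemma 2.4** (Weight vectors). *Each $v_{a,b}$ is a weight vector. There is a surjection $\mathbb M\to N$ sending $F_+^aF_-^bv$ to a nonzero multiple of $v_{a,b}$.*

*Proof.* Let $t=\mu q^m$. Since $\beta_{m\pm1}-q^{-1}\beta_m=\pm t^{\pm1}$, we have
$$Yv_{a,b}=\frac{-t^{-1}v_{a+1,b}+t\,v_{a,b+1}}{c_m},\qquad F_+(t)v_{a,b}=t^{-1}v_{a+1,b},\qquad F_-(t)v_{a,b}=t\,v_{a,b+1}. \tag{9}$$
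Modulo $\Bbbk v_{a,b}$, both $EYv_{a,b}$ and $q^{-1}YEv_{a,b}$ equal
$$\frac{tP_a}{c_mc_{m+1}}v_{a-1,b+1}-\frac{t^{-1}Q_b}{c_mc_{m-1}}v_{a+1,b-1}.$$
So $v_{a,b}$ is an eigenvector of $Z$. Since $P_1=c_{-1}(\beta_\kappa-\gamma)$ and $Q_1=c_1(\gamma-\beta_{-\kappa})$, we get
$$Zv_{0,0}=EYv_{0,0}=\Big(\gamma-\frac{\mu^{-1}\beta_\kappa+\mu\beta_{-\kappa}}{c_0}\Big)v_{0,0}=(\gamma-q^{-\kappa}\beta_0)v_{0,0}=\zeta v_{0,0}.$$
Hence $v\mapsto v_{0,0}$ defines a homomorphism. It has the stated properties by (9). ∎

### 2.3. Finite dimensional quotients

*Proof of Theorem 1.* By (8), for $a,b\ge0$ we have
$$P_{a+1}=0\iff\gamma=\beta_{\kappa-2a},\qquad Q_{b+1}=0\iff\gamma=\beta_{2b-\kappa},$$
and each condition has at most one solution. Call the solutions $a=i$ and $b=j$, with the value $\infty$ if there is none. The $v_{a,b}$ with $a>i$ or $b>j$ span a submodule of $N$. The quotient $L$ has as a basis the images of the $v_{a,b}$ with $a\le i$ and $b\le j$.

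By (8), the eigenvalues of $K$ and $B$ separate these basis vectors. So any nonzero submodule of $L$ contains one of them. Choose one with $a+b$ minimal. It is killed by $E$, since otherwise the submodule would contain a basis vector with smaller $a+b$. Hence $P_a=Q_b=0$, which forces $a=b=0$. As $v_{0,0}$ generates $N$, the module $L$ is irreducible. By Lemmas 2.2 and 2.4 it is the unique irreducible quotient of $\mathbb M$.

Now $L$ is finite dimensional if and only if $i$ and $j$ are both finite. In that case $\beta_{\kappa-2i}=\gamma=\beta_{2j-\kappa}$, so $i+j=\kappa$ by (8), and (1) holds. Conversely, (1) says that $\gamma=\beta_{\kappa-2i}$ with $0\le i\le\kappa$, and then $j=\kappa-i$ is finite too. Lemma 2.4 gives the weight basis. ∎

## 3. Tensor product representations

### 3.1. The action on tensor powers

From now on $\Bbbk=\mathbb C(q)$. Let $\mathsf E_j,\mathsf F_j,\mathsf D_j^{\pm1}$ be the usual generators of $U_q(\mathfrak{gl}_4)$, and put $\mathsf K_j=\mathsf D_j\mathsf D_{j+1}^{-1}$. The $\mathsf D_j$ are grouplike, and
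$$\Delta(\mathsf E_j)=\mathsf E_j\otimes1+\mathsf K_j\otimes\mathsf E_j,\qquad \Delta(\mathsf F_j)=\mathsf F_j\otimes\mathsf K_j^{-1}+1\otimes\mathsf F_j .$$
The embedding of $U'_q$ is given by $D_\diamond=\mathsf D_2\mathsf D_3$, $D_1=\mathsf D_1\mathsf D_4$ and
$$E=\mathsf F_1+\mathsf E_3\mathsf K_1^{-1},\qquad F=\mathsf F_3+\mathsf E_1\mathsf K_3^{-1},\qquad B=\mathsf F_2+q^{-1}\mathsf E_2\mathsf K_2^{-1}.$$
The standard basis $e_1,\dots,e_4$ of $\mathbb V$ satisfies $\mathsf F_je_j=e_{j+1}$, $\mathsf E_je_{j+1}=e_j$ and $\mathsf D_je_k=q^{\delta_{jk}}e_k$. In particular $D_\diamond D_1=q^d$ on $\mathbb V^{\otimes d}$. For $w\in\mathbb V^{\otimes d}$ the comultiplication gives the following actions:
$$\begin{array}{c|ccc}
 & E & F & B\\ \hline
w\otimes e_1 & q^{-1}Ew\otimes e_1+w\otimes e_2 & Fw\otimes e_1 & Bw\otimes e_1\\
w\otimes e_2 & qEw\otimes e_2 & Fw\otimes e_2+K^{-1}w\otimes e_1 & q^{-1}Bw\otimes e_2+w\otimes e_3\\
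w\otimes e_3 & Ew\otimes e_3 & q^{-1}Fw\otimes e_3+w\otimes e_4 & qBw\otimes e_3+w\otimes e_2\\
w\otimes e_4 & Ew\otimes e_4+Kw\otimes e_3 & qFw\otimes e_4 & Bw\otimes e_4
\end{array} \tag{10}$$

We first recall the usual unitarity argument, cf. [Let00].

**Lemma 3.1.** *The $U'_q$-module $\mathbb V^{\otimes d}$ is semisimple.*

*Proof.* Extend complex conjugation to $\mathbb C(q)$ by fixing $q$. The Hermitian form making the standard tensor basis orthonormal is anisotropic, as one sees by evaluating at real values of $q$. The operators $D_\diamond,D_1$ are self-adjoint. Induction on $d$ using (10) gives $B^*=B$ and $E^*=q^{-1}FK$, hence $F^*=qK^{-1}E$. So the orthogonal complement of a submodule is a complementary submodule. ∎

Put
$$x(t)=e_2+te_3,\qquad y(t)=e_1+te_4,\qquad \eta(t)=q^{-1}y(t)\otimes x(t)-x(t)\otimes y(q^{-2}t).$$
For $t=\pm q^n$ these are the vectors $x_n^\pm,y_n^\pm,\eta_n^\pm$ of [SW26]. From (10) we obtain the eigenvector rule of [SWo24]:
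$$Bw=[t;0]\,w\quad\Longrightarrow\quad B(w\otimes x(t))=[t;1]\,w\otimes x(t). \tag{11}$$
For $t=\pm q^{\pm n}$ we have $[t;0]=[n]$ and $[t;1]=[n\pm1]$.

**Lemma 3.2.** *The pair $(D_\diamond,B)$ is diagonalisable on $\mathbb V^{\otimes d}$, with eigenvalues of the form $(q^{r+s},[r-s])$ for integers $r,s\ge0$.*

*Proof.* Use induction on $d$. Tensor an eigenvector of $B$-eigenvalue $[n]$ with the basis $x(q^n),x(-q^{-n}),e_1,e_4$ of $\mathbb V$. By (11), the first vector raises $r$ by one and the second raises $s$ by one. The last two change neither. ∎

### 3.2. Maximal vectors

**Lemma 3.3.** *Let $w\in\mathbb V^{\otimes d}$ be maximal with $Bw=[t;0]w$ and $Kw=q^\kappa w$.*

1. *The vector $w\otimes x(t)$ is maximal, with $B$-eigenvalue $[t;1]$ and the same $\gamma$ as $w$.*
2. *If $Fw=0$ and $\kappa=0$, then $w\otimes\eta(t)$ is maximal and killed by $F$, with $\kappa=0$ and $\beta=\gamma=[t;1]$.*

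*Proof.* For the first part, $E$ kills $w\otimes x(t)$ by (10), and (11) gives the $B$-eigenvalue. Moreover,
$$BF(w\otimes x(t))=BFw\otimes(q^{-1}e_2+te_3)+Fw\otimes(q^{-1}te_2+e_3)+[t;0]\,w\otimes(q^{-\kappa}e_1+te_4).$$
Applying $E$, and using $EFw=[\kappa]w$ and (4), we get
$$\begin{aligned}
EBF(w\otimes x(t))&=EBFw\otimes x(t)+[\kappa]\,w\otimes(te_2+e_3)+[t;0]\,w\otimes(q^{-\kappa}e_2+tq^\kappa e_3)\\
&=\big(\gamma+[\kappa-1][t;0]+[t;\kappa]\big)\,w\otimes x(t)\\
&=\big(\gamma+[\kappa][t;1]\big)\,w\otimes x(t).
\end{aligned}$$
Since $w\otimes x(t)$ has $K$-eigenvalue $q^{\kappa+1}$, the claim follows from (4).

For the second part, consider the vectors $q^{-1}w\otimes y(t)\otimes x(t)$ and $w\otimes x(t)\otimes y(q^{-2}t)$. Both are fixed by $K$ and have $B$-eigenvalue $[t;1]$. By (10), $E$ sends both to $w\otimes x(t)\otimes x(q^{-1}t)$, and $F$ sends both to $w\otimes y(t)\otimes y(q^{-1}t)$. So their difference is killed by $E$ and $F$, hence by $Y$ and $Z$. ∎

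**Definition 3.4.** Let $(\lambda,\nu)$ be a two-row bipartition of $d$. The vector $\Omega(\lambda,\nu)\in\mathbb V^{\otimes d}$ is built from $1\in\mathbb V^{\otimes0}$ by appending, in this order:

- $\lambda_2$ factors $\eta(q^n)$ and $\nu_2$ factors $\eta(-q^{-n})$;
- $\lambda_1-\lambda_2$ factors $x(q^n)$ and $\nu_1-\nu_2$ factors $x(-q^{-n})$.

At each step, $[n]$ is the $B$-eigenvalue of the vector built so far.

Our subscripts follow the worked example in [SW26, §5.4], namely
$$\Omega((4,2),(3,1))=\eta_0^+\otimes\eta_1^+\otimes\eta_{-2}^-\otimes x_1^+\otimes x_2^+\otimes x_{-3}^-\otimes x_{-2}^-.$$

### 3.3. Polynomial representations

*Proof of Theorem 2.* By Lemma 3.3, the factors $\eta$ produce a maximal vector with $\kappa_\diamond=\kappa_1=\lambda_2+\nu_2$ and $\beta=\gamma=[\lambda_2-\nu_2]$. The factors $x$ preserve maximality, $\kappa_1$ and $\gamma$. They change $\kappa_\diamond$ to $\lambda_1+\nu_1$ and $\beta$ to $[\lambda_1-\nu_1]$. Thus $\Omega=\Omega(\lambda,\nu)$ is maximal of weight (2). By (4),
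$$W\Omega=(q^{-2}EBF-q^{-1}BEF)\Omega=q^{-2}(\gamma-q^\kappa\beta)\Omega,$$
which is the asserted eigenvalue.

By Lemma 3.1, $U'_q\Omega$ is a semisimple direct summand. By Lemma 2.2 it has only one maximal submodule. It is therefore irreducible, and isomorphic to $L(\lambda,\nu)$. This proves the second part. The modules $L(\lambda,\nu)$ are pairwise non-isomorphic, because the weight (2) of the top $K$-eigenspace determines $(\lambda,\nu)$.

It remains to identify an arbitrary irreducible submodule $S\subset\mathbb V^{\otimes d}$. Let $T\subset S$ be the $q^\kappa$-eigenspace of $K$ with $\kappa$ largest. Then $ET=0$, and $D_\diamond$, $D_1$ and $EF$ act on $T$ by scalars. As in [HW26], we need commuting operators only on this top space. Both $B$ and $EBF$ preserve $T$. Expanding $EB^2F$ by (R3) in two ways gives
$$EF+[2](EBF)B-EFB^2=EF+[2]B(EBF)-B^2EF,$$
so they commute on $T$.

Over the algebraic closure of $\mathbb C(q)$, they therefore have a common eigenvector in $T$. It is maximal by (4), and its $B$-eigenvalue is some $[n]$ by Lemma 3.2. It generates a nonzero finite dimensional quotient of a good Verma module with $\mu=q^n$, so its weight satisfies (1) by Theorem 1. In particular its eigenvalues lie in $\mathbb C(q)$, and the eigenvector can be chosen in $T$ itself. Hence $S$ is a module $L$ as in Theorem 1.

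Define $\lambda,\nu\in(\frac12\mathbb Z)^2$ by (3), so that (2) holds. The basis vectors $v_{0,0}$ and $v_{i,\kappa-i}$ of $L$ have $(D_\diamond,B)$-eigenvalues
$$(q^{\lambda_1+\nu_1},[\lambda_1-\nu_1])\qquad\text{and}\qquad(q^{\lambda_2+\nu_2},[\lambda_2-\nu_2]).$$
By Lemma 3.2, the numbers $\lambda_1,\nu_1,\lambda_2,\nu_2$ are non-negative integers. Their sum is $\kappa_\diamond+\kappa_1=d$. Finally, $0\le i\le\kappa$ gives $\lambda_1\ge\lambda_2$ and $\nu_1\ge\nu_2$. So $(\lambda,\nu)$ is a two-row bipartition of $d$, and $S\cong L(\lambda,\nu)$. ∎
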